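# Dynamics of a Pair of Spins in an Ohmic Sea, from Correlated Relaxation to Locking

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the populations of two Ising-coupled spins in a common Ohmic bath, at all times and for any ratio of their coupling $J$ to the temperature $T$. Dubé and Stamp gave approximate solutions for $J\ll T$ and $J\gg T$, and left the crossover open. We prove that one explicit three-exponential formula covers both regimes and the crossover. Its error is of first order in a small tunneling parameter, up to logarithms, uniformly in time. The damping of each spin may be arbitrarily strong, while the cross damping must satisfy $|\alpha_{12}|<1/2$.

It follows that (i) the locked pair reverses by successive single flips until $J$ is logarithmically larger than $T$; and (ii) the earlier rate for simultaneous reversal must be multiplied by $\Gamma(1+2\alpha_{12})^2(\omega_c/J)^{4\alpha_{12}}$ when $J$ is well below the bath cutoff $\omega_c$.

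## I. INTRODUCTION

The subject of this paper is the motion of two tunneling spins which interact and share a bath of oscillators:

$$
H=-\frac12\sum_{a=1,2}\Delta_a\sigma_a^x+\frac12K_{zz}\sigma_1^z\sigma_2^z+H_B+\frac12\sum_{a=1,2}\sigma_a^zX_a .\tag{1.1}
$$

Here $H_B$ is harmonic and the $X_a$ are linear in the oscillator coordinates. Dubé and Stamp [1] named this the PISCES model. They extended the dilute-blip approximation [2] to it, finding a "correlated relaxation" phase when the total Ising coupling $J$ is much smaller than $T$, and a "locked" phase when it is much larger. Their solution leaves three problems.

(i) The two phases are described by different subsets of paths, so the crossover between them is unsolved.

(ii) The omitted paths are not bounded in either phase.

(iii) The locked pair reverses at a rate of fourth order in the $\Delta_a$, further reduced by powers of $T/J$ and $T/\omega_c$. To follow this reversal, one must show that the corrections at every higher order are reduced by the same powers.

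Later work has treated other aspects of the model. Garst *et al.* [3] found the phase diagram for separate baths. Nägele, Campagnano and Weiss [4] studied the dynamics with separate baths in the white-noise and weak-damping regimes. A common bath has been treated variationally [5] and by the numerical renormalisation group [6]. The competition between sequential and simultaneous transitions is familiar in electron transfer, where fourth-order rates have long been derived by perturbation theory [7–9].

Rigorous error bounds for master equations are available at weak damping [10,11]. At arbitrary damping, the closest result we know is that of Könenberg and Merkli [12], for a single weakly tunneling spin with second-order rates. We know of no earlier error bound for the locked phase or the crossover.

Our results are as follows.

(i) A four-state rate equation, containing single flips and one pair flip, reproduces the exact populations for $0\le J\le\omega_c$ and all $t\ge0$. We solve it and bound its error.

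(ii) The correlated relaxation rates of Ref. [1] remain correct through $J\sim T$. They fail only at $J\approx T\ln(T/\Gamma_0)$, where $\Gamma_0$ is the total single-flip rate.

(iii) The locked pair has the damping constant found in Ref. [1], but its tunneling element differs from theirs by a power of $\omega_c/J$.

**Organisation of the paper.** Section II specifies the model, and Section III gives the exact path sum. Section IV states the solution and discusses each regime. Section V summarises the scope of the result. The proof occupies Appendices A–D.

## II. THE MODEL

### A. The oscillator bath

We set $\hbar=k_B=1$ and write

$$
\beta=1/T,\qquad \tau=1/\omega_c,\qquad \kappa=\pi/(\beta+2\tau).
$$

The damping is described by a real positive definite matrix $\alpha_{ab}$, with diagonal entries $\alpha_1,\alpha_2$. We use the notation $\alpha(q,q')=\sum\alpha_{ab}q_aq_b'$ and $\alpha(q)=\alpha(q,q)$. The bath is Ohmic:

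$$
\langle X_a(t)X_b(0)\rangle=2\alpha_{ab}\int_0^\infty d\omega\,\omega\,c(\omega)\,\frac{\cosh\omega(\beta/2-it)}{\sinh(\beta\omega/2)} .\tag{2.1}
$$

We choose the cutoff function $c(\omega)=\sinh(\beta\omega/2)/\sinh[(\beta/2+\tau)\omega]$. At every frequency, its ratio to the usual $e^{-\omega/\omega_c}$ lies between $(1+2T/\omega_c)^{-1}$ and $1$. With this choice (2.1) equals $\alpha_{ab}Q''(t)$, where

$$
Q(z)=2\ln\frac{\sin\kappa(\tau+iz)}{\sin\kappa\tau}.\tag{2.2}
$$

This function is analytic apart from two cuts on the imaginary axis, $\operatorname{Im}z\ge\tau$ and $\operatorname{Im}z\le-\beta-\tau$. It satisfies

$$
|Q'(z)|\le2\kappa+\frac{2}{|\operatorname{Re}z|},\qquad |Q''(t)|=\frac{2\kappa^2}{\sin^2\kappa\tau+\sinh^2\kappa t}\quad(t\text{ real}).\tag{2.3}
$$

### B. States and preparation

We label the four spin states by $s=(\sigma_1^z,\sigma_2^z)/2$. Relaxation of the bath changes $K_{zz}$ into $\mathcal J=K_{zz}-2\alpha_{12}\kappa\cot\kappa\tau$. Relabelling the states of spin 2 reverses the signs of both $\mathcal J$ and $\alpha_{12}$, so we may take $\mathcal J=-J\le0$. The parallel states then have energy $E=0$, and the antiparallel states have $E=J$.

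At $t=0$ the spins are in a state $s$. The bath is in equilibrium for $H_B+s_0\cdot X$, with any $s_0\in[-\frac12,\frac12]^2$. This includes the relaxed preparation $s_0=s$ and the undisplaced bath $s_0=0$. The probability of finding $s'$ at time $t$ is $P_{s's}(t)$.

### C. The small parameter

For $\Delta_a>0$, define

$$
\epsilon_a=\frac{\Delta_a^2}{T(T+J)}\left(\frac{T+J}{\omega_c}\right)^{\min(2\alpha_a,1)},\qquad
\epsilon=\max_a\epsilon_a,\qquad
L=\ln\frac{\omega_c}{T\epsilon_1\epsilon_2}.\tag{2.4}
$$

For $\alpha_a\le1/2$, $\epsilon_a$ is of the order of the golden-rule rate of spin $a$ divided by $T$. For $\alpha_a\ge1/2$, it equals $\Delta_a^2/T\omega_c$. It can be small even when $\Delta_a\gg T$.

## III. DENSITY MATRIX FOR THE PISCES MODEL

### A. The influence functional

Let $x(t)$ and $y(t)$ be the forward and backward spin paths, both set equal to $s_0$ before the preparation. Integrating out the bath gives the factor $e^{-\Phi}$ [2,13], with

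$$
\Phi=\int dt\int_{-\infty}^tdt'\,\alpha\Big(x(t)-y(t),\;Q''(t-t')\,x(t')-\overline{Q''(t-t')}\,y(t')\Big).\tag{3.1}
$$

Since $|e^{-\Phi}|\le1$, the path sum converges absolutely at any finite time. Bounds that follow from unitarity for finitely many oscillators therefore survive the continuum limit. When we speak of state vectors, the thermal state is understood to be purified.

### B. Path integral for the populations

Number the flips $j=1,\dots,n$ along the closed time contour, first forward and then backward. Flip $j$ acts on spin $a_j$ at time $z_j$. It changes the state by a charge $q_j=\pm e_{a_j}$, where $e_1,e_2$ are the unit vectors, and it changes the energy by $E_j=\pm J$. Both the charges and the $E_j$ sum to zero.

Integrating (3.1) by parts gives the standard weight [2,8]

$$
w\prod_{j=1}^n\frac{i\Delta_{a_j}}2\,\chi(z_j)\,e^{iE_jz_j}\,dz_j,\qquad
w=\exp\sum_{j>k}\alpha(q_j,q_k)\,Q(z_j-z_k).\tag{3.2}
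$$

Here $dz_j$ follows the direction of the contour. We have allowed a switching function, $\Delta_a\to\chi(t)\Delta_a$, for use in the proof. The physical problem has $\chi=1$.

If $s_0\ne s$, there is a further factor

$$
\exp\sum_j\alpha(q_j,s-s_0)\,[Q(z_j)-Q(-z_j)],\tag{3.3}
$$

which has modulus one at real times.

## IV. DYNAMICS OF THE PISCES SYSTEM

### A. The solution

Single flips are governed by the golden-rule function [2]

$$
\Gamma_{\rm GR}(\Delta,\alpha,J)=\frac{\Delta^2}4\int_{-\infty}^\infty dt\,e^{iJt-\alpha Q(t)}
=\frac{\Delta^2}{8\kappa}(2\sin\kappa\tau)^{2\alpha}e^{J/2T}\,\frac{|\Gamma(\alpha+iJ/2\kappa)|^2}{\Gamma(2\alpha)} .\tag{4.1}
$$

The second form follows by shifting $t$ to $t-i\beta/2$. We put

$$
\Gamma_a=\Gamma_{\rm GR}(\Delta_a,\alpha_a,J),\qquad\Gamma_0=\Gamma_1+\Gamma_2,\qquad f=e^{-J/T}.
$$

The pair-flip rate is $\Gamma_c=\max(I,0)$, where

$$
I=\Big(\frac{\Delta_1\Delta_2}4\Big)^2\sum_{\rm orders}\int_{-\infty}^\infty dt
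\iint_{\substack{v,v'>0\\ v+v'<\beta J/(J+T)}}dv\,dv'\;e^{-J(v+v')}\,w .\tag{4.2}
$$

In this integral $w$ is the four-flip weight (3.2) at

$$
z_{1,2}=\pm iv/2,\qquad z_{3,4}=t-i\beta/2\pm iv'/2 .
$$

The pairs $(q_1,q_2)$ and $(-q_3,-q_4)$ run independently over the two orderings of $e_1,e_2$. The integral is real, because $t\to-t$ conjugates $w$.

Let $W$ generate the following Markov chain. Spin $a$ flips at rate $\Gamma_a$ when the spins are antiparallel, and at rate $f\Gamma_a$ when they are parallel. In addition, $\uparrow\uparrow$ and $\downarrow\downarrow$ are exchanged at rate $\Gamma_c$.

**Theorem.** *Let $\alpha_{ab}$ be positive definite, with $|\alpha_{12}|<1/2$. There is a constant $p$, depending only on $\alpha_{ab}$, such that whenever $\omega_c\ge10T>0$, $0\le J\le\omega_c$ and $\epsilon\le1$,*

$$
\sup_{t\ge0}\big|P_{s's}(t)-(e^{tW})_{s's}\big|\le\epsilon L^p\tag{4.3}
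$$

*for all $s$, $s'$ and $s_0$.*

The rate equation is easily solved. Define

$$
Z=\langle\sigma_1^z\sigma_2^z\rangle,\qquad F=P_{\uparrow\uparrow}-P_{\downarrow\downarrow},\qquad G=P_{\uparrow\downarrow}-P_{\downarrow\uparrow}.
$$

The parallel populations are $(1+Z)/4\pm F/2$, and the antiparallel ones are $(1-Z)/4\pm G/2$. Under $W$,

$$
Z(t)=\tanh\frac J{2T}+\Big[Z(0)-\tanh\frac J{2T}\Big]e^{-(1+f)\Gamma_0t}.\tag{4.4}
$$

The column vector $(F,G)$ evolves by $e^{tA}$, where

$$
A=\begin{pmatrix}-f\Gamma_0-2\Gamma_c&\Gamma_2-\Gamma_1\\ f(\Gamma_2-\Gamma_1)&-\Gamma_0\end{pmatrix},\qquad
e^{tA}=\frac{(A+R_+)e^{-R_-t}-(A+R_-)e^{-R_+t}}{R_+-R_-}.\tag{4.5}
$$

The two rates $R_+\ge R_-$ are fixed by

$$
R_++R_-=(1+f)\Gamma_0+2\Gamma_c,\qquad R_+R_-=4f\Gamma_1\Gamma_2+2\Gamma_c\Gamma_0 .\tag{4.6}
$$

If they coincide, (4.5) is read as a limit.

The power of $\epsilon$ in (4.3) cannot be raised. To see this, take $J=0$ and $\alpha_1,\alpha_2<1/2$. For $t\le\beta$, the second-order flip probability of spin $a$ is at most a constant times $\epsilon_a(Tt)^{2-2\alpha_a}$. The rate equation gives a probability of order $\epsilon_aTt$. By Appendix A the higher orders contribute at most $\epsilon^2L^p$. At small fixed $Tt$, the difference is therefore of order $\epsilon$.

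### B. Correlated relaxation phase

The importance of pair flips is measured by the ratio of the two terms in $R_+R_-$:

$$
\Theta=\frac{\Gamma_c\Gamma_0}{2f\Gamma_1\Gamma_2}.\tag{4.7}
$$

By Lemma 4, dropping $\Gamma_c$ changes $e^{tW}$ by $O(\epsilon+\Theta)$. The rates (4.6) then become those of Ref. [1], whose single-spin relaxation rates are our $(1+f)\Gamma_a$.

Appendix C shows that $\Theta=O(\epsilon)$ whenever $J/T$ is bounded. The restriction $J\ll T$ placed on these rates in Ref. [1] can thus be removed.

### C. Locked phase

For large $J/T$, Appendix C gives

$$
\Gamma_c=\Gamma_{\rm GR}(\Delta_c,\alpha_c,0)\,[1+O(T/J)],\qquad\alpha_c=\alpha_1+\alpha_2+2\alpha_{12},\tag{4.8}
$$

$$
\Delta_c=\Delta_1\Delta_2\int_0^\infty dv\,e^{-Jv}(1+\omega_cv)^{2\alpha_{12}} .\tag{4.9}
$$

For $J\ll\omega_c$ this becomes

$$
\Delta_c\simeq\Gamma(1+2\alpha_{12})\Big(\frac{\omega_c}J\Big)^{2\alpha_{12}}\frac{\Delta_1\Delta_2}J .\tag{4.10}
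$$

Ref. [1] has the same $\alpha_c$, but takes $\Delta_c=\Delta_1\Delta_2/J$. That value results from neglecting the bath interaction between two flips a time $1/J$ apart. However, modes with frequencies between $J$ and $\omega_c$ do resolve the two flips. They produce the power law in (4.10), which is of the same type as those found for separate baths in Ref. [3].

The correction can be large. For $\alpha_{12}=1/4$ and $\omega_c/J=100$, it multiplies the rate by about 80. It also makes $\Gamma_c$ depend on the cutoff only through the single-spin combinations $\Delta_a\omega_c^{-\alpha_a}$.

### D. The crossover

For a pair prepared in $\uparrow\uparrow$, with $f\ll1$, Eqs. (4.3)–(4.6) give

$$
P_{\uparrow\uparrow}(t)=\tfrac12\big(1+e^{-R_-t}\big)+O(f+\epsilon L^p),
$$

$$
R_-=\Big[2\Gamma_c+\frac{4\Gamma_1\Gamma_2}{\Gamma_0}e^{-J/T}\Big][1+O(f+\epsilon)].\tag{4.11}
$$

By (4.8), $\Theta$ is of order $(\Gamma_0/T)(T/J)^{2\alpha_c}e^{J/T}$. The two terms in (4.11) are therefore equal at a coupling $J_*$ satisfying

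$$
\frac{J_*}T=\ln\frac T{\Gamma_0(J_*)}+2\alpha_c\ln\frac{J_*}T+O(1).\tag{4.12}
$$

Locking thus happens in two stages. The spins align once $J$ exceeds $T$, but they continue to reverse through a thermally populated antiparallel state. Simultaneous tunneling takes over only above $J_*$.

## V. CONCLUSION

Equations (4.4)–(4.6) describe the correlated relaxation phase, the incoherent locked phase and the whole crossover, wherever $\epsilon L^p$ is small. The error bound holds for all times, so it controls the fourth-order reversal of the locked pair as well as the faster single flips.

The result is asymptotic, and we have not optimised $p$. It concerns populations, and is proved for the cutoff function of Section II. It is not uniform as the damping matrix becomes singular, so it does not cover the weakly damped "mutual coherence" regime of Ref. [1]. Zero temperature and $|\alpha_{12}|\ge1/2$ also remain outside its scope.

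## APPENDIX A: BOUNDS ON THE PATH SUM

In the appendices $T=1$. The positive constants $C,c,p$ depend only on $\alpha_{ab}$ and may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$, and $\tilde O(x)$ for a quantity bounded by $L^px$. A quantity is *negligible* if it is $O(e^{-cL^2})$. The norm of a matrix is its largest absolute column sum.

The theorem is trivial when $\epsilon L^p\ge1$. We may therefore assume $\epsilon L^p<1$ for as large a fixed $p$ as we need. Since $\epsilon\ge e^{-L/2}$ and $L\ge\ln10$, this also makes $L$ large.

Put

$$
r=\frac1{1+J},\qquad\nu_a=\min(\alpha_a,\tfrac12),\qquad\mu_a=\alpha_a-\nu_a,\qquad\gamma_a=\epsilon_a(\tau/r)^{2\mu_a}.
$$

Then $\tau\le1.1\,r$ and $\epsilon_a=\Delta_a^2\,r\,(\tau/r)^{2\nu_a}$. Stirling's formula in (4.1) gives

$$
\Gamma_a\asymp\gamma_a\le C\epsilon .\tag{A1}
$$

Each of $\tau,r,\Delta_a,\epsilon_a,\gamma_a$ lies between $e^{-CL}$ and $e^{CL}$.

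This appendix turns the Coulomb-gas scaling of Refs. [14,15] into inequalities. The ordering of scales follows the idea of Hepp's sectors [16].

### 1. The modulus of the weight

Place the forward flips at real times $t_j$ and the backward flips at $t_j-i\theta$, with $0\le\theta\le1$. Set $\rho=\tau+\min(\theta,1-\theta)$.

Define the distance between two flips as $|t_j-t_k|$ on the same branch, and as $\max(\rho,|t_j-t_k|)$ on opposite branches. A *$u$-cluster* $K$ is a connected component of the graph joining flips at distance less than $u$. It has $n_K$ flips and total charge $q_K$. Flips of one spin alternate in sign, so each component of $q_K$ is at most 2 in modulus.

**Lemma 1.**

$$
|w|\le C^n\exp\Big[-\int_\tau^1\frac{du}u\sum_{u\text{-clusters }K}\alpha(q_K)\Big].\tag{A2}
$$

*Proof.* We have $\operatorname{Re}Q(t-i\theta)=\ln[(\sinh^2\kappa t+\sin^2\kappa\rho)/\sin^2\kappa\tau]$. Put

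$$
k_\theta(u)=-\tfrac12\operatorname{Re}Q''(u-i\theta)=-\kappa^2\operatorname{Re}\,\sin^{-2}\kappa(\rho+iu).
$$

Two integrations from infinity give

$$
\operatorname{Re}Q(t-i\theta)=\text{const}+2\kappa|t|-2\int_0^\infty k_\theta(u)\,(u-|t|)_+\,du,
$$

with a constant independent of $\theta$.

Let $D_x(u)=\int\alpha(q(t,u))\,dt$, where $q(t,u)$ is the total charge of the forward flips in $(t,t+u)$. Define $D_y$ likewise for the backward flips, and $D$ for all flips. Charge neutrality gives

$$
-\ln|w|=2\kappa\int\alpha(x-y)\,dt+\int_0^\infty\big[(k_0-k_\theta)(D_x+D_y)+k_\theta D\big]\,du.\tag{A3}
$$

The first term is nonnegative. Each of $D_x,D_y,D$ lies between $0$ and $Cnu$.

For $u\le1$ we have $k_\theta=-\operatorname{Re}(\rho+iu)^{-2}+O(1)$, and for $u>1$ it decays exponentially. Hence

$$
\int_0^\infty u\,\big|k_\theta(u)-u^{-2}\mathbf 1_{\rho<u<1}\big|\,du\le C.
$$

It follows that

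$$
-\ln|w|\ge\int_\tau^\rho(D_x+D_y)\frac{du}{u^2}+\int_\rho^1D\,\frac{du}{u^2}-Cn .
$$

A window of length $u$ that contains a whole $u$-cluster contains no other flip of the branches concerned. Such windows have measure at least $u$ minus the sum of the gaps inside that cluster. Each numerator above is therefore at least

$$
u\sum_K\alpha(q_K)-C\sum_{g<u}g,
$$

where $g$ runs over gaps between successive flips of those branches. Since $\int_g^\infty g\,du/u^2=1$, the subtracted terms cost at most $Cn$. ∎

### 2. Oscillations and power counting

Consider a time window of length at most $L^8$. Divide it into *pieces* by at most $L^4$ *break points*, which include its ends. On each piece, let $\chi$ agree with a function that is analytic and bounded by $C$ for $|\operatorname{Im}z|\le2$.

A *term* is the integral of (3.2), with the factor (3.3), for a prescribed sequence of flips on each branch. Each flip is confined to a prescribed piece.

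**Lemma 2.** *A term with $n\le3L^3$ flips has modulus at most $L^{pn}\prod_j\epsilon_{a_j}^{1/2}$.*

*Proof.* Here $\theta=0$. We shall reuse the three steps with $\theta>0$ in Appendix C.

*Step 1: deformation.* Fix the real-time ordering of all the flips. In a piece of length $b$, the flips leave gaps $g_i$, including the two end gaps, with $\sum g_i=b$. On gap $i$ write $E(x)-E(y)=J\eta_i$. Then $\eta_i\in\{0,\pm1\}$, and each flip changes $\eta$ by $\pm1$. The energy factor for this piece is $\exp(-iJ\sum\eta_ig_i)$.

Deform the gaps by

$$
g_i\to g_i[1-i\lambda(\eta_i-\bar\eta)],\qquad\bar\eta=b^{-1}\sum_ig_i\eta_i,\qquad\lambda=L^{-14}.\tag{A4}
$$

This preserves their sum. Each face $g_i=0$ stays in its own complex hyperplane, where the holomorphic integration form vanishes. By Stokes' theorem the integral is unchanged.

The derivative of (A4) has norm at most $1+3\lambda$, so the Jacobian is at most $C^n$. Every time difference $t$ acquires an imaginary part of at most $2\lambda|t|$. By (2.3), the exponents of $w$ and of (3.3) change by at most $Cn^2\lambda L^8\le C$. The energy factor now has modulus

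$$
\exp\Big[-\lambda J\sum_ig_i(\eta_i-\bar\eta)^2\Big].\tag{A5}
$$

Set $u_1=L^{20}r$. For $J\ge1$, discard configurations in which the sum in (A5) is at least $u_1/4$ in some piece. They contribute at most $e^{CL^4-L^6/8}$, which is less than the bound sought. In the remaining configurations, all gaps of length at least $u_1$ in one piece have $|\eta_i-\bar\eta|<1/2$, and hence the same $\eta_i$.

Call a $u$-cluster *free* if it is at distance at least $u$ from every break point. A free cluster lies in one piece, between two gaps of length at least $u$. Thus, for $u_1\le u\le1$, every free cluster has an even number of flips. For $J<1$ this range of $u$ is empty.

*Step 2: volume.* Add a vertex representing all the break points, and take a minimum spanning tree on this vertex and the flips. For an edge of length $d$, put $\hat d=\min(1,\max(\tau,d))$. Let $\mathcal V$ be the product of the $\hat d$.

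If there are $N_u$ free $u$-clusters, exactly $n-N_u$ edges are shorter than $u$. Therefore

$$
\mathcal V=\exp\Big[-\int_\tau^1(n-N_u)\frac{du}u\Big].
$$

There are $(n+1)^{n-1}$ trees. For each, integrate $\prod\hat d^{-1}$ from the leaves inward. Every integration is $\tilde O(1)$, so $\int\prod dt_j/\mathcal V\le L^{pn}$.

Together with Lemma 1, this bounds the term by

$$
L^{pn}\prod_j\Delta_{a_j}\;\sup\exp\Big[-\int_\tau^1\frac{du}u\sum_K\dim K\Big].\tag{A6}
$$

The supremum is over the retained configurations. Here $\dim K=\alpha(q_K)+n_K-1$ for a free cluster, and $\dim K=\alpha(q_K)+n_K$ otherwise.

*Step 3: dimensions.* The following inequalities hold:

$$
\dim K\ge\sum_{j\in K}\nu_{a_j}\qquad\text{for every }K,\tag{A7}
$$

$$
\dim K\ge\sum_{j\in K}\nu_{a_j}+\sum_a\mu_a|q_{K,a}|\qquad\text{if }K\text{ lies on one branch},\tag{A8}
$$

$$
\dim K\ge n_K/2+\alpha(q_K)\qquad\text{if }u\ge u_1.\tag{A9}
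$$

For a single flip, (A7) follows from $\alpha_a\ge\nu_a$. For $n_K\ge2$ it follows from $n_K-1\ge n_K/2$. The same inequality and Step 1 give (A9).

On one branch, the components of $q_K$ are $0$ or $\pm1$. If both vanish, (A8) is (A7). Otherwise let $k\in\{1,2\}$ be the number of nonzero components. Then the left side of (A8) exceeds the right side by at least

$$
(n_K-k)/2+(k-1)(1-2|\alpha_{12}|)\ge0 .
$$

Now use (A7) for $\tau<u<r/2$, (A9) for $u_1<u<1/2$, and $\dim K\ge0$ elsewhere. Up to a power of $L$, each flip contributes $\Delta_a(\tau/r)^{\nu_a}r^{1/2}=\epsilon_a^{1/2}$ to (A6). ∎

### 3. Truncation of the series

The choices of spin, branch and piece number at most $4L^4$ per flip. Hence there is a small $\delta=\tilde O(\epsilon^{1/2})$ such that the moduli of all $n$-flip terms sum to at most $\delta^n$.

The squared norm of a $k$-th order Dyson vector, with prescribed spins and pieces, is a term with $2k$ flips. The norms of these vectors therefore sum to at most $\delta^k$. Inserting diagonal spin operators of norm at most one at break points does not affect either bound.

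Let $N=\lceil L^3\rceil$, and let $\psi_{N-1}(t)$ be the Dyson vector of order $N-1$. By Duhamel's formula and unitarity, all orders from $N$ onward have combined norm at most

$$
(\Delta_1+\Delta_2)L^8\sup_t\|\psi_{N-1}(t)\|\le e^{CL}\delta^{N-1}.\tag{A10}
$$

We may thus keep fewer than $N$ flips on each branch, so that Lemma 2 always applies.

A nonconstant path contributing to a population has at least two flips. Consequently, the matrix of transition probabilities over such a window is

$$
1+\tilde O(\epsilon).\tag{A11}
$$

## APPENDIX B: LOSS OF MEMORY

Divide time into blocks of length $\ell$, where $L^3\le\ell\le2L^3$, and put $m=\lceil L^2\rceil$. A block is *active* if it contains a flip on either branch, and *quiet* otherwise. By inclusion–exclusion, requiring $k$ blocks to be active gives a signed sum of $2^k$ evolutions, with $\chi=0$ on some of the blocks.

We also use two smooth ramps. With $h(t)=\pi^{-1/2}\int_{-\infty}^te^{-v^2}dv$, the on-ramp is $h(t)$ and the off-ramp is $h(-t)$, each for $|t|\le\ell$.

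### 1. Cutting the influence functional

We use the insertion argument of Mascherpa *et al.* [17]. Choose a time $t_c$ and a reference point $s_1\in[-\frac12,\frac12]^2$. In the part of (3.1) with $t'<t_c<t$, write $x(t')=s_1+[x(t')-s_1]$, and likewise for $y$. This gives

$$
\Phi=\Phi_{\rm past}+\Phi_{\rm future}+\Phi_\times .
$$

The future exponent describes a bath prepared at $t_c$ with displacement $s_1$. The cross term $\Phi_\times$ contains $x(t')-s_1$ and $y(t')-s_1$.

Expand $e^{-\Phi_\times}$. Its term of order $j$ is an integral, of total weight at most $v^j/j!$, of products of a past path sum and a future path sum. Each of these is a matrix element of unitary evolutions with inserted spin operators of norm at most one. Each therefore has modulus at most one, *however long the evolution lasts*. By (2.3),

$$
v\le C\int_0^\infty u\,|Q''(u)|\,du\le CL.\tag{B1}
$$

**Lemma 3.** *The following hold uniformly in the earlier evolution.*

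*(a) Suppose $\chi=0$ on one block. Up to $O(e^{-cL^3})$, later populations are obtained by multiplying the populations in that block by the subsequent transition matrix for a relaxed preparation.*

*(b) Paths for which the last $m+1$ blocks with $\chi=1$ are all active contribute negligibly. This remains true if an off-ramp follows.*

*Proof.* (a) In the block, $x=s$ and $y=s'$ are constant. If $s=s'$, cut at its end with $s_1=s$. The cross term then couples only times at least $\ell$ apart, so $v\le Ce^{-\ell}$. The zeroth order gives the stated product, and the rest is at most $e^v-1$.

If $s\ne s'$, cut at both ends of the block. The middle factor has modulus at most $\exp[-\alpha(s-s')\operatorname{Re}Q(\ell)]\le Ce^{-c\ell}$. The two expansions cost at most $e^{CL}$.

(b) Cut at the start of the first of these blocks. Each future factor is at most $2^{m+1}$ by inclusion–exclusion, so orders $j>L^3$ are negligible.

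For $j\le L^3$, add the insertion times to the break points. Truncate each of the $2^{m+1}$ evolutions using (A10). Every term surviving the inclusion–exclusion is a scalar product of Dyson vectors with at least $m+1$ flips between them. By the Schwarz inequality, the total is at most $e^{CL}\delta^{m+1}$ plus a negligible remainder. ∎

### 2. A one-step recursion

Suppose $\chi=1$ from some time onward. Let $P_n$ be the population matrix after $n$ blocks, with columns labelled by the initial spin state. Sort the paths by their last quiet block. Lemma 3 gives, for $n>m$,

$$
P_n=\sum_{k=0}^mS_kP_{n-1-k}+\text{negligible}.\tag{B2}
$$

Here $S_k$ is the contribution of $k$ active blocks following a relaxed preparation. Thus $S_0=1$, and Appendix A gives $\|S_k\|\le C\delta^{\max(k,2)}$ for $k\ge1$. Equation (B2) has the form of a transfer-tensor expansion [18].

The contraction principle gives a matrix $\Lambda=1+O(\delta^2)$ solving $\Lambda=\sum_kS_k\Lambda^{-k}$. Put $\mathcal D_n=P_n-\Lambda P_{n-1}$, so that $\|\mathcal D_n\|\le3$. Then

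$$
P_{n-1-k}=\Lambda^{-k}P_{n-1}-\sum_{j=1}^k\Lambda^{j-k-1}\mathcal D_{n-j}.
$$

Substitution in (B2) gives

$$
\|\mathcal D_n\|\le\tfrac12\max_{1\le j\le m}\|\mathcal D_{n-j}\|+\text{negligible}.
$$

The bound halves every $m$ steps. Hence $\mathcal D_n$ is negligible, uniformly for $n>m^2$.

Let $\Pi_n$ be the population matrix when an off-ramp follows block $n$. It obeys (B2) with kernels $S_k^{\rm off}$ on the right side. These satisfy the same bounds, except that $S_0^{\rm off}=1+O(\delta^2)$. For $n\ge n_0=3m^2$ we obtain

$$
\Pi_n=BP_n+\text{negligible},\qquad B=\sum_kS_k^{\rm off}\Lambda^{-k-1}=1+\tilde O(\epsilon).\tag{B3}
$$

Thus $\Pi_{n+1}=B\Lambda B^{-1}\Pi_n$ up to a negligible error. Neither $B$ nor $\Lambda$ depends on the earlier evolution.

We can therefore identify this matrix from a convenient experiment. Let $M$ be the transition matrix for a relaxed preparation followed by an on-ramp, $n_0$ blocks and an off-ramp. Let $M^+$ be the same with $n_0+1$ blocks. By (A11), $M=1+\tilde O(\epsilon)$. It follows that, for every preparation and all $n\ge n_0$,

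$$
\Pi_{n+1}=Y\Pi_n+\mathcal E_n,\qquad Y=M^+M^{-1},\tag{B4}
$$

with $\mathcal E_n$ uniformly negligible. The columns of $\Pi_n$, $M$ and $M^+$ sum to one, so the columns of $\mathcal E_n$ sum exactly to zero.

## APPENDIX C: THE TRANSITION RATES

We now evaluate $W'=(M^+-M)/\ell$. Replace the two pulses by the entire functions

$$
\chi_b(t)=h(t)-h(t-b),\qquad b=(n_0+2)\ell\ \text{ or }\ (n_0+3)\ell .
$$

This changes $\chi$ by $O(e^{-\ell^2})$ in the integral norm, and so changes the probabilities negligibly. These functions satisfy $|\chi_b(t+iy)|\le e^{y^2}\chi_b(t)$.

After the truncation (A10), a flip outside $[-\ell,b+\ell]$ costs a factor $Ce^{-\ell^2}$, against a crude bound $e^{CL^4}$ for the rest. Such flips may therefore be included or omitted. With the integrations extended to the whole line, Cauchy's theorem allows us to shift the backward branch by $-i\theta$, for any $\theta\in[0,1]$. For a transition $s\to s'$ this produces the factor

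$$
e^{\theta[E(s)-E(s')]}.\tag{C1}
$$

We then restrict the real parts of the times to the single piece $[-2\ell,b+2\ell]$.

### 1. Higher orders

*Single flips.* Suppose $s$ and $s'$ differ in spin $a$. For a downhill transition take $\theta=r/2$, so that (C1) is at most $\sqrt e$. For an uphill transition take $\theta=1-r/2$, so that it is at most $\sqrt e\,f$.

In both cases $r/2<\rho<u_1$, and the proof of Lemma 2 applies. For $u<r/2$, every cluster lies on one branch, and each branch has a cluster with $q_{K,a}\ne0$. Using (A8) in place of (A7) gains the factor $(\tau/r)^{2\mu_a}$. The $n$-flip terms are thus bounded by

$$
L^{pn}\gamma_a\,\epsilon^{(n-2)/2},\tag{C2}
$$

with an extra factor $f$ for uphill transitions. Here $n$ is even.

*Pair flips.* Suppose both spins change, and put $q=s'-s$. Take $\theta=1/2$, and apply (A4) to each branch separately, with $J\eta=E(x)$ on the forward branch and $J\eta=-E(y)$ on the backward branch. Same-branch differences are controlled as before. Opposite-branch differences move by at most $4\lambda L^8$ from the line $\operatorname{Im}z=-1/2$, near which $Q'$ is bounded. So (A6) still holds.

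Omit the flips outside $[-\ell,b+\ell]$, so that every cluster is free. For $u_1<u<1/2$, each cluster lies on one branch and has an even number of flips. It therefore starts and ends in the doublet $\{s,s'\}$. Each branch must contain a cluster of charge $\pm q$.

Inequality (A9) now gains $r^{2\alpha(q)}$, up to a power of $L$, and (A8) gains $(\tau/r)^{2\mu_1+2\mu_2}$. The $n$-flip terms, with $n\ge4$ even, are bounded by

$$
L^{pn}\gamma_1\gamma_2\,r^{2\alpha(q)}\epsilon^{(n-4)/2}.\tag{C3}
$$

### 2. Second order

Take up to four shifts $\zeta_j$ with $|\operatorname{Re}\zeta_j|\le\ell$ and $|\operatorname{Im}\zeta_j|\le1$. Increasing $b$ by $\ell$ merely lengthens the plateau of $\chi_b$, apart from Gaussian tails. Hence

$$
\int dt\Big[\prod_j\chi_{b+\ell}(t+\zeta_j)-\prod_j\chi_b(t+\zeta_j)\Big]=\ell+O(e^{-\ell}).\tag{C4}
$$

The two-flip weight decays as $e^{-2\kappa\alpha_a|t|}$ in the separation $t$, so $|t|>\ell$ contributes negligibly. By (C4) and (4.1), the second-order contributions to $W'$ are $\Gamma_a$ downhill and $f\Gamma_a$ uphill, up to negligible errors.

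### 3. Fourth order in the locked doublet

For $\uparrow\uparrow\leftrightarrow\downarrow\downarrow$, write

$$
z_{1,2}=t\mp u/2,\qquad z_{3,4}=t'-i/2\pm u'/2,\qquad u,u'>0 .
$$

The energy factor is $e^{-iJ(u-u')}$. Deform the $u$ contour into the segment $u=-iv$, $0<v<1-r$, followed by a horizontal ray. For each point of this segment, deform the $u'$ contour into $u'=iv'$, $0<v'<1-r-v$, followed by a horizontal ray. On the $u$ ray, leave $u'$ real.

Every argument $z$ of $Q$ then has $-1+r/2\le\operatorname{Im}z\le0$. The opposite-branch arguments also have $\operatorname{Im}z\le-r/2$. In this strip, with $d(z)=\min(1,\tau+|z|)$,

$$
c\,r\,d(z)\le e^{-\kappa|\operatorname{Re}z|}\,|\sin\kappa(\tau+iz)|\le C\,d(z).
$$

The exponentials combine as in (A3), giving

$$
|w|\le Cr^{-C}\tau^{2\alpha_1+2\alpha_2}\,[d(u)d(u')]^{2\alpha_{12}}\exp\Big[-2\kappa\int\alpha(x-y)\Big].\tag{C5}
$$

The paths in the last factor are defined by the real parts of the flip times. The powers of $d$ are locally integrable, uniformly in $\tau$, because $2\alpha_{12}>-1$.

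On either ray, the energy factor has modulus $e^{-J(1-r)}\le ef$. The rays therefore contribute $\tilde O(r^{-C}f\gamma_1\gamma_2)$. This is $\tilde O(f\gamma_1\gamma_2)$ for $J\le L^2$, and negligible for $J>L^2$.

On the two segments, $du\,du'=dv\,dv'$, and the last factor in (C5) is $e^{-2\kappa\alpha_c|t-t'|}$. By (C4), their contribution to $W'$ is the integral $I$ of (4.2), up to a negligible error.

### 4. The size of the pair rate

For bounded $J$, (C5) gives $|I|\le C\gamma_1\gamma_2$.

For large $J$, first consider $v+v'\le1/2$. Since $Q'$ is bounded for $|\operatorname{Im}z+\frac12|\le\frac14$, the four opposite-branch factors in (4.2) multiply to $e^{-\alpha_cQ(t-i/2)}[1+O(v+v')]$. The forward same-branch factor is

$$
e^{\alpha_{12}Q(-iv)}=(1+v/\tau)^{2\alpha_{12}}\big[1+O((\tau+v)^2)\big],
$$

and the backward one is the same with $v'$.

Since $\tau J\le1$, we have

$$
\int_0^\infty e^{-Jv}(\tau+v)^{2\alpha_{12}+j}\,dv\asymp J^{-1-2\alpha_{12}-j},\qquad j=0,1,2.
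$$

The correction factors therefore give a relative error $O(1/J)$. By (C5), the region $v+v'>1/2$ gives a relative error $O(J^Ce^{-J/2})$. So does extending the leading integrals over $v$ and $v'$ to infinity. Summing the four orderings,

$$
I=\frac{\Delta_c^2}4\int dt\,e^{-\alpha_cQ(t-i/2)}\,[1+O(1/J)].
$$

This proves (4.8) and (4.9). In particular, there is a constant $J_0$ such that

$$
\Gamma_c=I\asymp\gamma_1\gamma_2r^{2\alpha_c}\qquad\text{for }J\ge J_0.\tag{C6}
$$

For $J<J_0$ we have $f\asymp1$. Hence, for all $J$,

$$
\gamma_1\gamma_2r^{2\alpha_c}\le C(\Gamma_c+f\Gamma_1\Gamma_2),\qquad|I-\Gamma_c|\le Cf\Gamma_1\Gamma_2 .
$$

### 5. Collected estimates

The matrix $W'$ has zero column sums and commutes with the reversal of both spins. Denote its downhill and uphill entries by $\Gamma_a'$ and $U_a'$. Denote its pair-flip entries by $\Gamma_c'$ in the parallel doublet and $V'$ in the antiparallel doublet. Summing (C2) and (C3) over $n$ gives, up to negligible errors,

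$$
\begin{aligned}
\Gamma_a'&=\Gamma_a[1+\tilde O(\epsilon)],& U_a'&=f\Gamma_a[1+\tilde O(\epsilon)],\\
\Gamma_c'&=\Gamma_c+\tilde O(\epsilon\Gamma_c+f\Gamma_1\Gamma_2),\qquad& V'&=\tilde O(\Gamma_1\Gamma_2).
\end{aligned}\tag{C7}
$$

## APPENDIX D: DYNAMICS AT ALL TIMES

The rates $R_\pm$ may differ by many orders of magnitude, so we need a perturbation bound that preserves each of them separately.

**Lemma 4.** *Let $A$ be a real $2\times2$ matrix with real nonpositive eigenvalues and $0<\|A\|\le C|\operatorname{tr}A|$. Suppose that $A'$ is real and that, for a small $\zeta$,*

$$
\|A'-A\|\le\zeta|\operatorname{tr}A|,\qquad|\det A'-\det A|\le\zeta\det A.\tag{D1}
$$

*Then, for all $t\ge0$,*

$$
\|e^{tA'}-e^{tA}\|\le C\zeta,\qquad\|e^{tA'}\|\le C\exp\big(-ct\det A/|\operatorname{tr}A|\big).
$$

*Proof.* Rescale time so that $\operatorname{tr}A=-1$. If $\det A\ge1/8$, then $\|e^{tA}\|\le C(1+t)e^{-t/8}$, and Duhamel's formula gives both claims.

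If $\det A<1/8$, the eigenvalues are at least $1/\sqrt2$ apart. The spectral projections are then bounded and change by $O(\zeta)$. The eigenvalue of larger modulus changes by a relative amount $O(\zeta)$. By the determinant condition, so does the other. Both claims follow from $\sup_{x\ge0}|e^{-x}-e^{-x(1+O(\zeta))}|=O(\zeta)$. ∎

Decompose $W$ and $W'$ into blocks that are even and odd under reversal of both spins. Both even blocks have determinant zero, and (C7) gives (D1) for them with $\zeta=\tilde O(\epsilon)$.

The odd block of $W$ is the matrix $A$ of (4.5). The first condition in (D1) again follows from (C7). The odd block $A'$ of $W'$ has

$$
\det A'=2(U_1'\Gamma_2'+U_2'\Gamma_1')+2\Gamma_c'(\Gamma_1'+\Gamma_2')+2V'(U_1'+U_2'+2\Gamma_c').
$$

Using (C7) and $\Gamma_0\le C\epsilon$, we find

$$
\det A'=(4f\Gamma_1\Gamma_2+2\Gamma_c\Gamma_0)\,[1+\tilde O(\epsilon)].
$$

The negligible errors are absorbed because $\det A\ge e^{-CL}$, by (A1) and (C6). This is the second condition in (D1).

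Now $Y=1+\ell W'M^{-1}$, so

$$
\ell^{-1}\ln Y=W'\,[1+\tilde O(\epsilon)].
$$

The last factor is a matrix that preserves both blocks. Determinants multiply, so (D1) also holds for the blocks of $\ell^{-1}\ln Y$. Lemma 4 gives

$$
\sup_{k\ge0}\|Y^k-e^{k\ell W}\|=\tilde O(\epsilon).\tag{D2}
$$

Vectors with zero sum are spanned by the odd block and the decaying even eigenvector. On this subspace all decay rates are at least $e^{-CL}$, so $\sum_k\|Y^k\|\le e^{CL}$ there. The columns of the errors $\mathcal E_n$ in (B4) lie in this subspace. Their accumulated effect is therefore negligible, and

$$
\Pi_n=Y^{n-n_0}\Pi_{n_0}+\text{negligible}\qquad\text{for all }n\ge n_0 .
$$

Apply this to the physical problem, with $\chi=1$ from $t=0$. By (A11), $\Pi_{n_0}=1+\tilde O(\epsilon)$. Also $e^{n_0\ell W}=1+\tilde O(\epsilon)$, since $\|W\|\le C\epsilon$. Equations (B3) and (D2) then give

$$
P(n\ell)=e^{n\ell W}+\tilde O(\epsilon),
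$$

uniformly in $n\ge n_0$ and in $\ell\in[L^3,2L^3]$.

Every $t\ge2n_0L^3$ can be written as $n\ell$ with such $n$ and $\ell$. For smaller $t$, both $P(t)$ and $e^{tW}$ equal $1+\tilde O(\epsilon)$, by (A11) and $\|W\|\le C\epsilon$. This proves (4.3). ∎
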